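# A short proof of the formulas for the second Feng–Rao distance of Arf semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farrán, García-Sánchez and Heredia determined the second Feng–Rao distance of every Arf numerical semigroup. Their result consists of a table of initial values, a recursion, and a formula for the second Feng–Rao number, each with its own proof. We derive all three from one identity, which holds for every numerical semigroup and takes a few lines to prove. The idea is to minimize over pairs of arbitrary integers, including integers outside the semigroup. The same identity also gives a non-recursive formula. The proofs use only the definitions.

## 1. The theorem and what is new

### Definitions

A *numerical semigroup* is a cofinite additive submonoid $S=\{0=\rho_1<\rho_2<\cdots\}$ of $\mathbb N=\{0,1,2,\dots\}$. Its *multiplicity* is $e_S=\rho_2$ and its *genus* is $g_S=|\mathbb N\setminus S|$. Its *conductor* $c_S=\rho_r$ is the least integer with $c_S+\mathbb N\subseteq S$. It is *Arf* if
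$$u+v-w\in S\qquad\text{for all } u,v,w\in S \text{ with } u,v\ge w .$$

For integers $a,b,m$ put
$$D_S(a)=\{s\in S: a-s\in S\},\qquad D_S(a,b)=D_S(a)\cup D_S(b),$$
$$\delta^1_S(m)=\min_{a\in S,\ m\le a}|D_S(a)|,\qquad \delta^2_S(m)=\min_{a,b\in S,\ m\le a<b}|D_S(a,b)|.$$
These are the first and second *Feng–Rao distances*. They give lower bounds for the first two generalized Hamming weights of one-point algebraic geometry codes [5]. For large $m$ one has $\delta^2_S(m)=m+1-2g_S+E(S)$, and the constant $E(S)$ is the *second Feng–Rao number* [4].

If $T$ is a numerical semigroup and $0\ne e\in T$, then
$$S=\{0\}\cup(e+T)\tag{1}$$
is a numerical semigroup of multiplicity $e$ and genus $g_T+e-1$.

Every Arf semigroup $S\neq\mathbb N$ has the form (1) with $T$ Arf. Indeed, let $e=e_S$. The set $T=\{s-e:0\ne s\in S\}$ contains $0$ and $e$, and it inherits the Arf condition. The case $w=0$ of that condition shows that $T$ is closed under addition. Here $c_T=c_S-e$ and $e_T=\rho_3-e$, and the index $r$ drops by one. Repeating this step leads to $\mathbb N$, where $\delta^2_{\mathbb N}(m)=m+2$ for $m\ge0$.

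### The known result

Campillo, Farrán and Munuera [1] computed $\delta^1$ for Arf semigroups. Farrán and García-Sánchez [2] computed $E$ for the subclass of inductive semigroups. The general result is due to Farrán, García-Sánchez and Heredia. We use the numbering of the arXiv version of their paper.

**Main Theorem** ([3, Theorems 29, 32 and 15]).

**(A)** *Let $S\ne\mathbb N$ be Arf, with multiplicity $e$ and conductor $c=\rho_r$. Let $m\in S$ with $e\le m\le c+e-1$. If $e=2$, then $\delta^2_S(2)=3$, and $\delta^2_S(m)=4$ for $m>2$. If $e\ge3$, then $\delta^2_S(m)$ is given by this table.*

| position of $m$ | $\rho_3=2e$ | $\rho_3<2e$ |
|---|---|---|
| $m\le c+e-3$ | 3 | 3 |
| $m=c+e-2$ and $c-2\notin S$ | 3 | 3 |
| $m=c+e-2$ and $c-2\in S$ | 4 | 4 if $r=3$; 5 if $r>3$ |
| $m=c+e-1$ | 4 | 4 if $r=2$; 5 if $r>2$ |

**(B)** *Let $T$ be Arf and let $S$ be as in (1). For every $x\ge c_T$,*
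$$\delta^2_S(x+2e)=\begin{cases}\delta^2_T(x)+2&\text{if } e=e_T \text{ and } \delta^1_T(x+e)=\delta^2_T(x),\\ \delta^2_T(x)+3&\text{otherwise.}\end{cases}$$

**(C)** *With $S$ and $T$ as in (B), $E(S)=\min\{e,\ E(T)+1\}$.*

The proof in [3] is the only one I know of. It obtains (A) and (B) by separate arguments, using twelve auxiliary statements (numbers 18, 20–28, 30 and 31) and the computation of $\delta^1$ from [1]. Part (C) takes a further section on Apéry sets, which relies on a formula for $E$ from [4].

### What is new

Theorem 1 below is one exact formula covering both the initial values and the recursion. Parts (A), (B) and (C) follow by evaluating it. The proof needs no Apéry sets, no prior computation of $\delta^1$, and no preliminary reduction to pairs at distance at most $e$.

The proof also gives more:

- Parts (B) and (C) hold for every numerical semigroup $T$, Arf or not.
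- For Arf semigroups the recursion can be solved in closed form (Theorem 3).

The translation (1) comes from [3]. So does the description (3) of divisors when $a\in T$, and the comparison used below for (B) appears there in a different form. We prove all of these afresh. The new step is to allow $a\notin T$ in (3) and to take the resulting minimum exactly. The initial values in (A) are then just the instances of the recursion in which some of the sets $D_T(a)$ are empty.

## 2. One formula

Let $T$ be any numerical semigroup. A *hole* of $T$ is an integer not in $T$, possibly negative. The largest hole is $c_T-1$. Two facts are immediate from the definition of $D_T$:

- $D_T(a)$ is empty exactly when $a$ is a hole;
- $D_T(b-t)\subseteq D_T(b)$ for all $b\in\mathbb Z$ and $t\in T$.

Drop the requirement $a,b\in T$ from the definition of $\delta^2_T$, and put
$$\varphi_T(x)=\min_{a,b\in\mathbb Z,\ x\le a<b}|D_T(a,b)|.$$
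Holes contribute nothing to the union, so an optimal pair can be chosen to contain as many holes as possible. Therefore
$$\varphi_T(x)=\begin{cases}\delta^2_T(x)&\text{if no hole is}\ge x,\\ \delta^1_T(x)&\text{if exactly one hole is}\ge x,\\ 0&\text{if at least two holes are}\ge x.\end{cases}\tag{2}$$

**Theorem 1.** *Let $T$ be any numerical semigroup, let $0\ne e\in T$, and let $S=\{0\}\cup(e+T)$. For every integer $x\ge c_T-e$,*
$$\delta^2_S(x+2e)=\min\{\varphi_T(x)+3,\ \ \delta^1_T(x+e)+2\}.$$

*Proof.* Let $a\ge x$ be any integer. Then $a+e\in T$, so $a+2e$ is a nonzero element of $S$. Its decompositions into two nonzero elements of $S$ are $(e+t)+(e+t')$ with $t,t'\in T$ and $t+t'=a$. Hence
$$D_S(a+2e)=\{0,\ a+2e\}\sqcup\bigl(e+D_T(a)\bigr).\tag{3}$$

For integers $x\le a<b$, the set $D_S(a+2e,b+2e)$ is thus the union of $e+D_T(a,b)$ and $\{0,\ a+2e,\ b+2e\}$. Of these three numbers only $a+2e$ can lie in $e+D_T(a,b)$, and it does so exactly when $a+e\in D_T(b)$. So
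$$|D_S(a+2e,b+2e)|=|D_T(a,b)|+\begin{cases}3&\text{if } a+e\notin D_T(b),\\ 2&\text{if } a+e\in D_T(b).\end{cases}\tag{4}$$
The number $\delta^2_S(x+2e)$ is the minimum of (4) over all integers $x\le a<b$.

*Lower bound.* In the first case, (4) is at least $\varphi_T(x)+3$. In the second case $b\in T$ and $b\ge x+e$, so (4) is at least $\delta^1_T(x+e)+2$.

*Upper bound.* A pair attaining $\varphi_T(x)$ makes (4) at most $\varphi_T(x)+3$. If $b$ attains $\delta^1_T(x+e)$, then the pair $(b-e,b)$ is in the second case, and $D_T(b-e,b)=D_T(b)$. This pair makes (4) equal to $\delta^1_T(x+e)+2$. ∎

## 3. Proof of the Main Theorem

### Part (B), for arbitrary $T$

For $x\ge c_T$, Theorem 1 and (2) give
$$\delta^2_S(x+2e)=\min\{\delta^2_T(x)+3,\ \delta^1_T(x+e)+2\}.\tag{5}$$
Let $b$ attain $\delta^1_T(x+e)$. Since $D_T(b-e,b)=D_T(b)$, we have $\delta^2_T(x)\le\delta^1_T(x+e)$. If $e>e_T$, this inequality is strict, because $D_T(b-e,b-e_T)\subseteq D_T(b)\setminus\{b\}$. Thus (5) is (B). ∎

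### Part (C), for arbitrary $T$

Let $y\ge 2c_T$. Among the $y+1$ pairs $(t,y-t)$ with $0\le t\le y$, none consists of two holes. Hence exactly $2g_T$ of them contain a hole, and $\delta^1_T(y)=y+1-2g_T$. For large $m=x+2e$, substituting this and $g_S=g_T+e-1$ into (5) gives
$$\delta^2_S(m)=m+1-2g_S+\min\{E(T)+1,\ e\}.\qquad ∎$$

By induction from $\mathbb N$, this also proves that $E$ exists for Arf semigroups, so [4] is not needed for the Main Theorem.

### Part (A)

We need two standard consequences of the Arf condition. A nonzero element $a\in T$ is *irreducible* if $D_T(a)=\{0,a\}$.

**Lemma 2.** *Let $T$ be Arf.*

1. *At least one of $c_T-2$ and $c_T-3$ is a hole.*
2. *If $T\ne\mathbb N$, its largest irreducible element is $w=c_T+e_T-1$. Hence for $y>0$ we have $\delta^1_T(y)\ge2$, with equality exactly when $y\le w$.*

*Proof.* If 1 failed, then $c_T-1=2(c_T-2)-(c_T-3)$ would lie in $T$. If $w=u+v$ with $u,v\in T\setminus\{0\}$, then $c_T-1=u+v-e_T$ would lie in $T$. Finally, any $a>w$ is the sum of the nonzero elements $e_T$ and $a-e_T\ge c_T$. ∎

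**The case $e=2$.** Here $S$ is generated by $2$ and $c+1$. We have $D_S(2,4)=\{0,2,4\}$ and $D_S(c+1,c+3)=\{0,2,c+1,c+3\}$, which give the upper bounds. For $2\le a<b$ in $S$, one of $a,b$ differs from $c+1$, so $D_S(a,b)\supseteq\{0,2,a,b\}$. This gives the lower bounds.

Now let $e\ge3$. Write $S=\{0\}\cup(e+T)$ with $T$ Arf. Theorem 1 applies to $x=c_T-j$ for $j=1,2,3$, and then $x+2e=c+e-j$.

**Rows 1 and 2: two holes.** For $m>0$ we have $\delta^2_S(m)\ge3$, since $\{0,a,b\}\subseteq D_S(a,b)$ for $a,b\in S$. By Lemma 2 and (2), $\varphi_T(c_T-3)=0$. So Theorem 1 gives $\delta^2_S(c+e-3)\le3$, and row 1 follows because $\delta^2_S$ is nondecreasing. In row 2 the number $c_T-2$ is a hole, so $\varphi_T(c_T-2)=0$ and the value is again $3$.

**Rows 3 and 4: one hole.** Put $x=m-2e$. In row 3 we have $x=c_T-2\in T$, and in row 4 we have $x=c_T-1$. By Theorem 1 and (2),
$$\delta^2_S(m)=\min\{\delta^1_T(x)+3,\ \delta^1_T(x+e)+2\}.$$

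Suppose $x\le0$. In row 3 this means $c-2=e$, that is, $r=3$. In row 4 it means $T=\mathbb N$, that is, $r=2$. The first term is then $4$. The second is at least $4$, since $x+e>0$. So the value is $4$.

Suppose $x>0$. By Lemma 2 the first term is $5$, so the value is $4$ if $x+e\le w$ and $5$ otherwise.

- If $\rho_3=2e$, then $e=e_T$, so $x+e\le w$.
- If $\rho_3<2e$, then $e>e_T$, so $x+e\ge w$. Equality would force $x=c_T-2\in T$, making $w$ reducible. Hence $x+e>w$.

This gives the table and completes the proof of the Main Theorem. ∎

## 4. A closed formula

This section is not needed for the Main Theorem. It solves the recursion in Theorem 1.

Let $S$ be Arf, with multiplicity $e$ and conductor $c=\rho_r$. Put $d_i=\rho_{i+1}-\rho_i$ and $h_S(y)=|\{s\in S:s<y\}|$. Let $f_S$ be the second largest hole of $S$. By Lemma 2 it is $c-2$ or $c-3$.

**Theorem 3.** *For every $m\ge c$,*
$$\delta^1_S(m)=h_S(m-c+1)+\min\{h_S(m-c+1),\ r-1\},\tag{6}$$
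$$\delta^2_S(m)=\min\Bigl\{3h_S(m-f_S),\ \min_{1\le i\le r}\bigl(\delta^1_S(m+d_i)+i-1\bigr)\Bigr\}.\tag{7}$$

Formula (6) restates the result of [1]. To my knowledge, formula (7) is new.

*Proof.* Let $\psi_S(y)$ be the minimum of $|D_S(a)|$ over all integers $a\ge y$. It equals $0$ for $y<c$ and $\delta^1_S(y)$ for $y\ge c$. We prove (6) and (7) for *all* integers $m$, with $\psi_S,\varphi_S$ in place of $\delta^1_S,\delta^2_S$.

*The case $m<c$.* Both sides of (6) vanish. Both sides of (7) vanish if $m\le f_S$. Otherwise $m=c-1$ or $m=c-2\in S$, and $\varphi_S(m)=\delta^1_S(m)$ by (2).

If $m\le0$, then $(S,m)$ is $(\mathbb N,-1)$ or $(\mathbb N\setminus\{1\},0)$, and both sides of (7) equal $1$.

If $m>0$, then by Lemma 2 both $\varphi_S(m)$ and the term $i=1$ equal $2$. The term $3h_S(m-f_S)$ and the terms with $i\ge3$ are at least $2$. So is the term $i=2$, because $m+d_2\ge c$. This last inequality is clear for $m=c-1$, and for $m=c-2\in S$ it follows from $m+\rho_3-\rho_2\in S$.

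*The case $m\ge c$.* We use induction on $r$. For $S=\mathbb N$ the formulas give the correct values $m+1$ and $m+2$. Otherwise write $S=\{0\}\cup(e+T)$, where $T$ is Arf with consecutive differences $d_2,d_3,\dots$. The definition of $h$, identity (3) and Theorem 1 give, respectively,
$$h_S(y)=h_T(y-e)+1\quad(y>0),\qquad \psi_S(y)=\psi_T(y-2e)+2\quad(y\ge c),$$
$$\varphi_S(m)=\min\{\varphi_T(m-2e)+3,\ \psi_S(m+d_1)\}.$$
Substituting the formulas for $T$ yields (6). It also yields (7), with $f_T+e$ in place of $f_S$.

The holes of $S$ are the nonzero numbers $z+e$ with $z$ a hole of $T$. Since $f_T\ge-2$ and $e\ge2$, we have $f_S=f_T+e$ unless $T=\mathbb N$ and $e=2$. In that case the two versions of the first term of (7) are $3m-3$ and $3m$. Both are at least the term $i=1$, which is $m+1$, so the minimum is the same. ∎

**Example.** Let $S=\{0,12,24,32,36,40,41,42,\dots\}$. Then $r=6$, $f_S=38$ and $(d_1,\dots,d_6)=(12,12,8,4,4,1)$. For $m=71$, the first term of (7) is $12$, and the others are $14,15,12,11,12,13$. Thus $\delta^2_S(71)=11$. This agrees with [3, Example 34], where the value is obtained through five successive translations.
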